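# Exact optical fringes of fully dark exciton condensates at arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two colliding dark exciton condensates have been predicted to produce bright fringes, on the basis of a calculation at lowest order in density. We solve this problem to all orders. In momentum space, the two-condensate state breaks up into independent chains of hard dimers, so that all bright correlation functions follow from continued fractions. The solution contains an effect absent at lowest order: for fringes wide compared to the exciton, every mode but the fundamental is extinguished at a finite density and comes back with the opposite sign. For a Gaussian exciton, all amplitudes have a closed form, and the mode $m$ vanishes exactly when $e^{2\pi\eta}+e^{2\pi\eta'}=m+1$, where $\eta,\eta'$ are the reduced densities of the two condensates.

---

This Letter determines the bright interference pattern of two dark exciton condensates with no expansion in density. The fringes come from carrier exchange, so they are best sought in a dense gas, which is where an expansion in the number of exchanges fails. We sum all exchanges, for any number of detection points and for general exciton wave functions and condensate momenta. We begin with what was known.

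***The past***—The lowest excitons of a GaAs quantum well have spin $\pm2$ and do not couple to light, so their condensate is dark [1]. Exchange can add a bright component to it above a density threshold [2]. Below this threshold, absorption gives access to the density and polarization of the condensate [3], but not to its phase.

Shiau and Combescot [4] proposed to reveal the phase by colliding two dark condensates with momenta $\mathbf Q,\mathbf Q'$ and densities $n,n'$. Set $\mathbf q=\mathbf Q-\mathbf Q'$, $\eta=na^D$ and $\eta'=n'a^D$, where $a$ is the exciton radius and $D$ the dimension. They found that, at lowest order in density, the correlation of two bright excitons a distance $\mathbf R_{12}$ apart oscillates as

$$8\eta\eta'(\eta+\eta')^2\cos(\mathbf q\cdot\mathbf R_{12})+2(\eta\eta')^2\cos(2\mathbf q\cdot\mathbf R_{12}).\tag{1}$$

Higher modes were announced but not evaluated.

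The closest nonperturbative work is that of Shiau, Chenu and Combescot [5]. It treats spinless dimers bound on single lattice sites, which have neither relative motion nor dark and bright states. We borrow its use of a two-momentum coherent state as a generating function. Such pair states go back to Keldysh [6], and the view of two number states as a mixture of relative phases is due to Refs. [7]. Recently, Jash *et al.* [8] reported luminescence fringes from a dark condensate reflected at a sample edge. They attribute them to the modulation of a radiative reservoir, a different mechanism from the one studied here.

***Physics of the exact solution***—An electron of momentum $\mathbf k$ can have only two partners in the two-condensate state: the holes $\mathbf Q-\mathbf k$ and $\mathbf Q'-\mathbf k$. Each of these holes has one other possible partner. Following partners from one to the next traces out a chain in momentum space. An exciton is a dimer on one link, and the Pauli principle says that dimers cannot touch. The whole exchange problem is therefore a monomer–dimer model [9] on independent chains.

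A photon is emitted by the electron of one dark species and the hole of the other. The intensity is then a product of carrier distributions, as in plasma luminescence [10]. If $I_m$ denotes its $m$th spatial harmonic, the correlation of two distant points is, for equal weights of the two dark spins,

$$I_0^2+2\sum_{m\ge1}I_m^2\cos(m\,\mathbf q\cdot\mathbf R_{12}).\tag{2}$$

At low density, the intensity is the square of the dark standing wave, so the bright fringes are sharper than a cosine. At high density, Pauli blocking flattens their tops. The second harmonic has opposite signs in these two regimes and must vanish in between. We prove that this happens to every mode $m\ge2$.

The result is fully explicit in two dimensions for the wave function $\propto e^{-r^2/2a^2}$, when the fringe period and the optical resolution are large compared to $a$. Then $I_m$ is the optical transfer function at $m\mathbf q$ times

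$$J_m=\frac{(-1)^{m+1}}{4\pi a^2}\Big[(1-e^{-2\pi\eta})(1-e^{-2\pi\eta'})\Big]^{m/2}\Big(\frac1m-\frac1\Gamma\Big),\qquad \Gamma=e^{2\pi\eta}+e^{2\pi\eta'}-1,\tag{3}$$

for $m\ge1$, while $4\pi a^2J_0=2\pi(\eta+\eta')-1+1/\Gamma$. The mode $m\ge2$ disappears exactly when

$$e^{2\pi\eta}+e^{2\pi\eta'}=m+1.\tag{4}$$

***Experimental proposal***—We keep the split-and-release geometry of Ref. [4] and propose to scan the density. For equal condensates, Eq. (4) reads $\eta+\eta'=\pi^{-1}\ln[(m+1)/2]$. Taking $a=20$ nm, the mode $m=2$ vanishes at a total density of $3.2\times10^{10}\,\mathrm{cm^{-2}}$, and the mode $m=3$ at $5.5\times10^{10}\,\mathrm{cm^{-2}}$. These values bracket the experimental density $5\times10^{10}\,\mathrm{cm^{-2}}$ quoted in Ref. [4].

At that density, $\eta=\eta'=0.1$ and Eq. (3) gives:

| | $4\pi a^2J_0$ | $4\pi a^2J_1$ | $4\pi a^2J_2$ | $2J_1^2/J_0^2$ |
|---|---|---|---|---|
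| order $\eta^2$ | 1.18 | 0.79 | $+0.197$ | 0.89 |
| all orders | 0.62 | 0.30 | $-0.030$ | 0.46 |

The lowest order thus overestimates the $m=1$ term of Eq. (2) by a factor 7 and the $m=2$ term by a factor 44. It also gives the wrong sign to the second harmonic of the image. The fundamental nevertheless keeps a large contrast.

A 2 μm fringe period, imaged at a wavelength of 0.8 μm with numerical aperture 0.7, transmits the modes $m\le3$. The extinction densities do not depend on collection efficiency or oscillator strength. They do depend on the wave function, which can be changed in the general formulas below.

***Mathematical support***—We use a periodic box of volume $L^D$ and write $\int_{\mathbf k}=\int d^Dk/(2\pi)^D$. For $s=\pm$, the operator $a^\dagger_{\mathbf k,s}$ creates an electron of spin $s/2$, and $b^\dagger_{\mathbf p,s}$ a hole of spin $3s/2$. The state considered in Ref. [4] is

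$$|\psi_{N,N'}\rangle=(\mathcal D^\dagger_{\mathbf Q})^N(\mathcal D^\dagger_{\mathbf Q'})^{N'}|v\rangle,\qquad \mathcal D^\dagger_{\mathbf Q}=L^{-D/2}\sum_{s,\mathbf k}g_s\,\varphi(\mathbf k-\gamma_e\mathbf Q)\,a^\dagger_{\mathbf k,s}b^\dagger_{\mathbf Q-\mathbf k,s}.\tag{5}$$

Here $\gamma_e=1-\gamma_h=m_e/(m_e+m_h)$ and $g_+^2+g_-^2=1$. Both dark spins are present, and rephasing the holes makes $g_\pm>0$. We assume that $\varphi$ is even, positive and continuous, with $\int_{\mathbf k}\varphi^2=1$ and $\varphi(\mathbf k)\le C(1+|\mathbf k|)^{-D-1}$. This covers the hydrogenic and Gaussian ground states.

A bright pair of polarization $\sigma=\pm$ is detected by

$$B_{\mathbf R,\sigma}=L^{-D}\sum_{\mathbf k,\mathbf p}K(\mathbf k,\mathbf p)\,e^{i(\mathbf k+\mathbf p)\cdot\mathbf R}\,b_{\mathbf p,\sigma}a_{\mathbf k,-\sigma},\tag{6}$$

where $K\not\equiv0$ is real, bounded and continuous. The bright exciton of Ref. [4] corresponds to $K=\varphi(\gamma_h\mathbf k-\gamma_e\mathbf p)$. The field collected by a microscope with compactly supported pupil function $u\ge0$ corresponds to $K=u(\mathbf k+\mathbf p)$.

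The thermodynamic limit is $L\to\infty$ with $N/L^D\to n>0$ and $N'/L^D\to n'>0$. The momenta $\mathbf Q\ne\mathbf Q'$ are fixed and allowed by the box.

Take two numbers $z,z'>0$. For a carrier $c=e,h$ of species $s$ and momentum $\mathbf k$, define the link amplitudes

$$t_{2j}=z\,g_s\varphi(\mathbf k-j\mathbf q-\gamma_c\mathbf Q),\qquad t_{2j-1}=z'g_s\varphi(\mathbf k-j\mathbf q-\gamma_c\mathbf Q'),\qquad j\in\mathbb Z,\tag{7}$$

and the continued fractions

$$r_v=\frac1{1+t_v^2r_{v+1}},\qquad l_v=\frac1{1+t_{v-1}^2l_{v-1}},\qquad G=\frac1{1+t_{-1}^2l_{-1}+t_0^2r_1}.\tag{8}$$

These converge because $t_v\to0$ at both ends. For $j\ge1$, set

$$f^{c,s}_0(\mathbf k)=1-G,\qquad f^{c,s}_j(\mathbf k)=(-1)^{j+1}G\prod_{v=0}^{2j-1}t_vr_{v+1},\qquad f^{c,s}_{-j}(\mathbf k)=f^{c,s}_j(\mathbf k+j\mathbf q).\tag{9}$$

**Result 1 (any density, any momenta).** *For all $n,n'>0$, the equations*

$$n=\sum_s\int_{\mathbf k}t_0^2r_1G,\qquad n'=\sum_s\int_{\mathbf k}t_{-1}^2l_{-1}G\qquad(c=e)\tag{10}$$

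*have a unique solution $(z,z')$. Let $I^\sigma(\theta)=\sum_{m\in\mathbb Z}I^\sigma_me^{im\theta}$, with*

$$I^\sigma_m=\sum_{j+j'=m}\int_{\mathbf k}\int_{\mathbf p}K(\mathbf k,\mathbf p)\,K(\mathbf k-j\mathbf q,\mathbf p-j'\mathbf q)\,f^{e,-\sigma}_j(\mathbf k)\,f^{h,\sigma}_{j'}(\mathbf p).\tag{11}$$

*Then, for any number $d$ of detectors $B_i=B_{\mathbf R_i,\sigma_i}$, the normalized expectation in the state (5) has the thermodynamic limit*

$$\langle B_1^\dagger\cdots B_d^\dagger B_d\cdots B_1\rangle\to\int_0^{2\pi}\frac{d\theta}{2\pi}\prod_{i=1}^dI^{\sigma_i}(\mathbf q\cdot\mathbf R_i+\theta)+\mathcal C .\tag{12}$$

*The term $\mathcal C$ is the phase average of the Wick pairings that link different points, with contractions given by Eq. (15) below. It tends to zero when all separations grow. For the phase-locked state $(z\mathcal D^\dagger_{\mathbf Q}+z'e^{-i\theta}\mathcal D^\dagger_{\mathbf Q'})^{N+N'}|v\rangle$, the same formula holds without the average over $\theta$.*

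**Result 2 (extinction of all higher modes).** *Let $\mathbf Q,\mathbf Q'\to0$ at fixed $z,z'$, and put $h(x)=x/(1+x)$. Then $I^\sigma(\theta)\to F(z^2+z'^2+2zz'\cos\theta)$, where*

$$F(S)=\int_{\mathbf k}\int_{\mathbf p}K^2(\mathbf k,\mathbf p)\;h\big(g_{-\sigma}^2\varphi^2(\mathbf k)S\big)\;h\big(g_\sigma^2\varphi^2(\mathbf p)S\big).\tag{13}$$

*The mode $m=1$ is positive at all densities. Each mode $m\ge2$ starts as $(-1)^mF_m(nn')^{m/2}$ with $F_m>0$, and changes sign as the density is raised at fixed $z'/z$. For each $m$, the sign change persists for sufficiently small nonzero $\mathbf Q,\mathbf Q'$.*

**Result 3 (closed form).** *Let $D=2$, $g_\pm^2=1/2$, $\varphi^2=4\pi a^2e^{-k^2a^2}$ and $K=u(\mathbf k+\mathbf p)$. When $\mathbf Q$, $\mathbf Q'$ and the pupil are scaled to zero together,*

$$I_m=[J_m+o(1)]\int_{\mathbf P}u(\mathbf P)u(\mathbf P-m\mathbf q),$$

*with $J_m$ given by Eq. (3).*

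Three points deserve notice.

***(i)*** Equation (1) is the first term of the solution. At low density, $z^2\simeq n$, $z'^2\simeq n'$ and $F\simeq F_2S^2$. Hence $2I_1^2\simeq8F_2^2nn'(n+n')^2$ and $2I_2^2\simeq2F_2^2(nn')^2$.

***(ii)*** Adding more diagrams cannot reach high densities. For $\eta=\eta'$, Eq. (3) has a pole at $e^{2\pi\eta}=1/2$. Its density series therefore diverges for $\eta+\eta'>(\ln2)/\pi\simeq0.22$.

***(iii)*** The intensity correlations of distant points are, at every order $d$, those of one periodic image with a random offset.

We now derive the three results.

*Chains.* Introduce

$$|\Psi_\theta\rangle=\exp\big[L^{D/2}(z\mathcal D^\dagger_{\mathbf Q}+z'e^{-i\theta}\mathcal D^\dagger_{\mathbf Q'})\big]|v\rangle .\tag{14}$$

The pair operators $a^\dagger b^\dagger$ commute and square to zero. So $|\Psi_0\rangle=\prod(1+t\,a^\dagger b^\dagger)|v\rangle$, with one factor for each link between an electron and a hole of the same species and of total momentum $\mathbf Q$ or $\mathbf Q'$.

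Start from a carrier $\mathbf k$ and number it 0. Crossing a $\mathbf Q$ link and then a $\mathbf Q'$ link leads to the carrier $\mathbf k-\mathbf q$ of the same type. Site $2j$ is therefore the carrier $\mathbf k-j\mathbf q$, and the link $(v,v+1)$ has the amplitude $t_v$ of Eq. (7). Since $\mathbf q\ne0$, no chain closes on itself.

*Contractions.* Write $|\Psi_0\rangle=\exp(\sum W_{\mathbf{kp}}a^\dagger_{\mathbf k}b^\dagger_{\mathbf p})|v\rangle$. The singular value decomposition of $W$ turns this into a product of BCS factors. Wick's theorem therefore holds, with

$$\langle a^\dagger_{\mathbf k'}a_{\mathbf k}\rangle=[1-(1+WW^T)^{-1}]_{\mathbf{kk}'},\qquad\langle b_{\mathbf p}a_{\mathbf k}\rangle=[(1+WW^T)^{-1}W]_{\mathbf{kp}},$$

and similarly for holes. Contractions between different chains vanish.

On one chain, let $H$ be the symmetric tridiagonal matrix with zero diagonal and $H_{v,v+1}=t_v$. Because $(1+iH)^{-1}=(1-iH)(1+H^2)^{-1}$, all contractions are read from the column $x_v=[(1+iH)^{-1}]_{v0}$. Even sites give the normal contractions $\delta_{v0}-x_v$, and odd sites give the anomalous ones $ix_v$.

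This column is the unique square-summable solution of $x_v+it_{v-1}x_{v-1}+it_vx_{v+1}=\delta_{v0}$. Substituting Eq. (8) shows that it is

$$x_0=G,\qquad x_{v+1}=-it_vr_{v+1}x_v\ \ (v\ge0),\qquad x_{v-1}=-it_{v-1}l_{v-1}x_v\ \ (v\le0).\tag{15}$$

Hence $\langle a^\dagger_{\mathbf k-j\mathbf q,s}a_{\mathbf k,s}\rangle=f_j^{e,s}(\mathbf k)$, and likewise for holes. In $|\Psi_\theta\rangle$, these acquire a factor $e^{ij\theta}$.

Equation (8) gives $t_v^2r_vr_{v+1}=1-r_v\le\kappa$, where $\kappa=h(\sup t^2)<1$. Multiplying these inequalities yields

$$|x_v|\le t_0\,\kappa^{(v-1)/2}\quad(v\ge1),\qquad 1-G\le t_{-1}^2+t_0^2,\tag{16}$$

with a mirror bound for $v\le-1$. All contractions are thus integrable in $\mathbf k$ and summable in $v$, uniformly for bounded $\mathbf Q,\mathbf Q'$.

*Proof of Result 1.* The Supplement shows that Eq. (10) has a unique solution. It also shows that, as $L\to\infty$, expectations in $|\psi_{N,N'}\rangle$ equal those in $|\Psi_\theta\rangle$ averaged over $\theta$, and it treats the phase-locked state.

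We apply Wick's theorem in $|\Psi_\theta\rangle$. By Eq. (16), the momentum sums converge to absolutely convergent integrals. The electron and the hole in $B_i$ belong to different species, so they do not contract with each other. The only pairing internal to the point $i$ is then $\langle a^\dagger a\rangle\langle b^\dagger b\rangle$, which gives $I^{\sigma_i}(\mathbf q\cdot\mathbf R_i+\theta)$.

Any other pairing contains a factor $e^{i\mathbf k\cdot(\mathbf R_i-\mathbf R_j)}$, with $i\ne j$ and $\mathbf k$ a free integration variable. It vanishes at large separation by the Riemann–Lebesgue lemma. This proves Eq. (12). Since $I_{-m}=I_m$ is real, $d=2$ gives Eq. (2). ∎

*Proof of Result 2.* As $\mathbf Q,\mathbf Q'\to0$, the matrix $H$ converges strongly to a matrix of period two, with $t^2_{\rm even}=w=z^2g_s^2\varphi^2(\mathbf k)$ and $t^2_{\rm odd}=w'=z'^2g_s^2\varphi^2(\mathbf k)$. Its resolvent converges as well. A Fourier transform along the chain gives

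$$\sum_jf_je^{ij\theta}=h(w+w'+2\sqrt{ww'}\cos\theta).$$

Dominated convergence, justified by Eq. (16), then gives Eq. (13).

Define $A,A'>1$ by

$$w=A'(A-1),\qquad w'=A(A'-1),\tag{17}$$

so that $AA'$ is the larger root of $(x-w)(x-w')=x$. Equation (8) is solved by $r_{\rm even}=l_{\rm odd}=1/A$ and $r_{\rm odd}=l_{\rm even}=1/A'$. With $\Gamma=A+A'-1$ and $\rho^2=(1-1/A)(1-1/A')$, we obtain

$$G=\frac1\Gamma,\qquad t_0^2r_1G=\frac{A-1}{\Gamma},\qquad f_m=\frac{(-1)^{m+1}\rho^m}{\Gamma}\quad(m\ge1).\tag{18}$$

The function $F$ is strictly increasing, so $I_1>0$. Expanding Eq. (13) at small $S$ gives $F=\sum_{j\ge2}(-1)^jF_jS^j$ with all $F_j>0$. The harmonic $m$ first appears in $S^m$, with coefficient $(zz')^m$. This gives the stated low-density form, of sign $(-1)^m$.

Now fix $z'/z$ and write $S=\lambda\,\xi(\theta)$, with $\lambda=z^2$ and $\xi=|1+(z'/z)e^{i\theta}|^2$. Choose $\nu$ with $D/(D+1)<\nu<1$. Then

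$$\int_0^\infty\frac{d\lambda}{\lambda^{1+\nu}}\,I_m(\lambda)=\left[\int_0^\infty\frac{dS}{S^{1+\nu}}F(S)\right]\int_0^{2\pi}\frac{d\theta}{2\pi}\,\xi(\theta)^\nu\cos m\theta .\tag{19}$$

The bracket is positive. It is also finite, because the Cauchy–Schwarz inequality in $S$ bounds it by a constant times $(\int_{\mathbf k}\varphi^\nu)^2$.

Next, $\xi^\nu$ is a positive multiple of $\int_0^\infty d\beta\,\beta^{-1-\nu}h(\beta\xi)$. By Eq. (18), its $m$th harmonic has the sign $(-1)^{m+1}$. So $I_m$ takes the sign $(-1)^{m+1}$ at some density, whereas it starts with the sign $(-1)^m$. These two strict signs survive for small nonzero $\mathbf Q,\mathbf Q'$, and continuity in $\lambda$ gives a zero between them. ∎

*Proof of Result 3.* With $\mathbf P=\mathbf k+\mathbf p$, the product of kernels in Eq. (11) is $u(\mathbf P)u(\mathbf P-m\mathbf q)$. In the stated limit, the remaining factor tends to the $m$th harmonic of $J(\theta)=\int_{\mathbf k}h^2(\varphi^2S/2)$.

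Set $y=k^2a^2$, so that $\int_{\mathbf k}=(4\pi a^2)^{-1}\int_0^\infty dy$ and $w,w'\propto e^{-y}$. Differentiating the logarithms of Eq. (17) gives

$$-\frac{d\ln A}{dy}=\frac{A-1}{\Gamma},\qquad-\frac{d\ln A'}{dy}=\frac{A'-1}{\Gamma}.$$

By Eq. (18), the integrands of Eq. (10) are therefore total derivatives. Summing over both species, we find at $\mathbf k=0$

$$A=e^{2\pi\eta},\qquad A'=e^{2\pi\eta'}.$$

From here on, $w,w',A,A',\rho,\Gamma$ denote their values at $\mathbf k=0$. The $y$ integral in $J$ is elementary:

$$4\pi a^2J(\theta)=\ln U-1+\frac1U,\qquad U=1+w+w'+2\sqrt{ww'}\cos\theta=AA'\,|1+\rho e^{i\theta}|^2 .$$

For $m\ge1$, the $m$th harmonics of $\ln U$ and $1/U$ are $(-1)^{m+1}\rho^m/m$ and $(-\rho)^m/\Gamma$. Their means are $\ln AA'$ and $1/\Gamma$. This gives Eq. (3) and the value of $J_0$. ∎

***Discussion***—The solution also shows what the fringes prove. Equation (11) involves only the one-carrier density matrices. An unpaired electron–hole gas with the same matrices, that is, the Gaussian state with the anomalous contractions set to zero, has the same intensity correlations at large distance. The fringes are therefore evidence of condensation only if a density wave of another origin is ruled out.

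The coherence of photon pairs separates the two cases. For $K=1$, reordering the four fermion fields gives the operator identity

$$\Pi_{\mathbf R}\equiv B_{\mathbf R,-}B_{\mathbf R,+}=-X_{\mathbf R,+}X_{\mathbf R,-},$$

where $X_{\mathbf R,s}$ destroys a dark pair at $\mathbf R$. The Supplement applies to $\langle\Pi^\dagger_{\mathbf 0}\Pi_{\mathbf R}\rangle$ as well. At large $R$, only the anomalous contractions at each point survive, and their lowest order is

$$g_+^2g_-^2\Big(\int_{\mathbf k}\varphi\Big)^4\Big[n^2e^{2i\mathbf Q\cdot\mathbf R}+4nn'e^{i(\mathbf Q+\mathbf Q')\cdot\mathbf R}+n'^2e^{2i\mathbf Q'\cdot\mathbf R}\Big].\tag{20}$$

This signal is of second order in density, against fourth order for Eq. (1), and it vanishes for the unpaired gas. It measures long-range order of exciton pairs. As noted in Ref. [11] for dark-to-bright pair conversion, such order need not imply order of single excitons.

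Our results are exact statements about equal-time correlations in the state (5), which is the problem posed in Ref. [4]. Interactions enter only through $\varphi$, which may be chosen to depend on density. Collision dynamics, depletion and thermal phase fluctuations are not included, so the densities quoted for GaAs are model values.

**To conclude**, the bright interference of two dark exciton condensates is exactly solvable at any density. The two modes found previously are the leading terms of an infinite set, given by continued fractions and, for a Gaussian exciton, by one elementary formula. Pauli blocking extinguishes each higher mode at a finite density. For the Gaussian exciton, the first extinction lies below densities already reached in GaAs bilayers.

---

## Supplement: fixed particle numbers

We prove the equivalence used in Result 1 for any normal-ordered product $O$ of $d$ operators $B^\dagger$ and $d$ operators $B$, at arbitrary positions. The method is the local limit theorem, used for a single BCS condensate in Ref. [12]. Below, $c$ and $C$ are positive constants independent of $L$ and of the positions, and $(z,z')$ stays in a compact subset of $(0,\infty)^2$.

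**1. Dimer statistics.** The expansion of $|\Psi_0\rangle$ runs over configurations of non-touching dimers. A chain has no loop, so different configurations occupy different sets of carrier states and are orthogonal. Hence $Z=\langle\Psi_0|\Psi_0\rangle=\prod_bZ_b$, where $Z_b$ is the partition function of chain $b$ with link weights $t^2$. The configurations on different chains are independent random variables.

Let $\mathbf X_b\in\mathbb N^2$ count the $\mathbf Q$ and $\mathbf Q'$ dimers on chain $b$. Let $Y_b$ be their total, $\mathbf X=\sum_b\mathbf X_b$, and $\chi_b(\boldsymbol\alpha)=E\,e^{i\boldsymbol\alpha\cdot\mathbf X_b}$. We use three facts.

(a) Given links are all occupied with probability at most $\prod t^2$, because removing these dimers leaves an allowed configuration.

(b) The sums $s_b=\sum_{\text{links of }b}t$ obey $s_b\le C$ and $\sum_bs_b\le CL^D$, by the decay of $\varphi$. With (a), this gives $Z_b\le C$ and $E\,Y_b^3\le Cs_b$.

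(c) At least $cL^D$ chains cross a fixed small ball of momenta. On each of them, $\mathbf X_b$ takes each of the values $(0,0)$, $(1,0)$, $(0,1)$ with probability at least $c$. So $|\chi_b|\le e^{-c|\boldsymbol\alpha|^2}$ on $[-\pi,\pi]^2$.

By (b) and (c), the covariance matrix $\Sigma$ of $\mathbf X$ lies between $cL^D$ and $CL^D$.

**2. Choice of $z,z'$.** Consider $P_L=L^{-D}\ln Z$ as a function of $\mu=\ln z^2$ and $\mu'=\ln z'^2$. Its gradient is $L^{-D}E\mathbf X$ and its Hessian is $L^{-D}\Sigma$. As a Riemann sum over chains, it converges to a strictly convex function $P$.

Link 0 is occupied with probability $t_0\langle ba\rangle=t_0^2r_1G$, and link $-1$ with probability $t_{-1}^2l_{-1}G$. So Eq. (10) reads $\nabla P=(n,n')$.

Dropping all links of one type lowers $Z$. Hence

$$P-\mu n-\mu'n'\ge\tfrac12[P_0(\mu)-2\mu n]+\tfrac12[P_0(\mu')-2\mu'n'],\qquad P_0(\mu)=\sum_s\int_{\mathbf k}\ln(1+e^\mu g_s^2\varphi^2).$$

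Since $\varphi>0$ everywhere, $P_0\ge0$ grows faster than linearly as $\mu\to+\infty$. The left side therefore tends to infinity in all directions and has a unique minimum. This is the solution of Eq. (10).

By convexity, the finite-$L$ minimizers converge to it. We use these minimizers, for which $E\mathbf X=\mathbf N\equiv(N,N')$.

**3. Local limit.** By (b), for small $\boldsymbol\alpha$,

$$e^{-i\boldsymbol\alpha\cdot\mathbf N}\prod_b\chi_b=\exp\big[-\tfrac12\boldsymbol\alpha\cdot\Sigma\boldsymbol\alpha+O(L^D|\boldsymbol\alpha|^3)\big].$$

By (c), the modulus of this product is at most $e^{-cL^D|\boldsymbol\alpha|^2}$ on the whole square, even if $4d$ chains are omitted. Rescaling $\boldsymbol\alpha$ by $L^{-D/2}$ and using dominated convergence gives

$$\mathrm{Prob}(\mathbf X=\mathbf N)=\frac{1+o(1)}{2\pi\sqrt{\det\Sigma}}\ge cL^{-D}.\tag{S1}$$

**4. One monomial.** Expand $O$ in monomials $M=M_1^\dagger M_2$, where each $M_i$ is a product of $2d$ destruction operators. If $M$ changes the total momentum, its expectation vanishes both in $|\psi_{N,N'}\rangle$ and after averaging over $\theta$.

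Otherwise $M$ is diagonal in $\mathbf N$, because $N+N'$ and $N\mathbf Q+N'\mathbf Q'$ determine $N$ and $N'$. Its expectation in $|\Psi_\theta\rangle$ is then independent of $\theta$.

Let $T$ be the set of at most $4d$ chains on which $M$ acts. Let $|\Phi_{\boldsymbol\alpha}\rangle$ be the normalized state of these chains for the amplitudes $(ze^{i\alpha_1},z'e^{i\alpha_2})$. Put $\mathcal M(\boldsymbol\alpha)=\langle\Phi_0|M|\Phi_{\boldsymbol\alpha}\rangle$, so that $\mathcal M(0)$ is the expectation in $|\Psi_0\rangle$. Fourier inversion gives the exact identity

$$\langle M\rangle_{N,N'}-\mathcal M(0)=\frac{\displaystyle\int\frac{d^2\alpha}{(2\pi)^2}\,e^{-i\boldsymbol\alpha\cdot\mathbf N}\Big[\mathcal M(\boldsymbol\alpha)-\mathcal M(0)\prod_{b\in T}\chi_b\Big]\prod_{b\notin T}\chi_b}{\mathrm{Prob}(\mathbf X=\mathbf N)}.\tag{S2}$$

Let $\omega_i$ be the sum of $\prod t$ over the minimal sets of links that cover the states destroyed by $M_i$. The squared norm $\|M_i\Phi_0\|^2$ is the probability that these states are all occupied. By (a), it is at most $\omega_i^2$.

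With $Y_T=\sum_{b\in T}Y_b$, expanding $Y_T^2$ over pairs of links and using (a) and (b) gives

$$\|M_2(\Phi_{\boldsymbol\alpha}-\Phi_0)\|^2\le|\boldsymbol\alpha|^2\,E\big[Y_T^2\,\mathbf 1_{\rm occupied}\big]\le C|\boldsymbol\alpha|^2\omega_2^2 .$$

Also $|1-\prod_{b\in T}\chi_b|\le C|\boldsymbol\alpha|$. The bracket in Eq. (S2) is therefore at most $C|\boldsymbol\alpha|\omega_1\omega_2$. Since $\int d^2\alpha\,|\boldsymbol\alpha|e^{-cL^D|\boldsymbol\alpha|^2}\le CL^{-3D/2}$, Eq. (S1) yields

$$|\langle M\rangle_{N,N'}-\mathcal M(0)|\le CL^{-D/2}\omega_1\omega_2 .\tag{S3}$$

**5. Sum over monomials.** Because $K$ is bounded, each fermion operator in $O$ comes with a weight of at most $CL^{-D/2}$. Every chain holds an even number of carriers. So only monomials with an even number $r\ge2$ of operators on each chain of $T$ contribute.

The product $\omega_1\omega_2$ factorizes over chains. Summing the factor of chain $b$ over the positions of its $r$ operators gives at most $C(s_b+\dots+s_b^r)\le Cs_b$. Summing then over $b$ gives at most $CL^{-rD/2}L^D\le C$. There are finitely many ways to group the $4d$ operators by chain, so Eq. (S3) sums to

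$$\Big|\langle O\rangle_{N,N'}-\int_0^{2\pi}\frac{d\theta}{2\pi}\langle O\rangle_{\Psi_\theta}\Big|\le CL^{-D/2}.$$

The phase-locked state is the projection of $|\Psi_\theta\rangle$ on the total number alone. For it, we adjust the common scale of $z,z'$ to the mean total number and repeat steps 3–5 with $\alpha_1=\alpha_2$. All monomials are now kept, since each is diagonal in $N+N'$. The numerator and denominator of Eq. (S2) both gain a factor $L^{D/2}$, and the same bound follows at fixed $\theta$. ∎
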